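\documentclass[10pt]{amsart}
\usepackage{tikz-cd}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rD}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
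\newcommand{\ol}{\overline}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\title[Six functors for Kummer \'etale cohomology without motives]{A direct proof of the six-functor formalism for Kummer \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Park obtained a six-functor formalism for Kummer \'etale cohomology of fs log schemes by comparing Kummer \'etale sheaves with log motives. We give a short proof of his theorem that uses only Kummer \'etale sheaves. Its geometric core is a computation for the log blow-up of an ideal with two generators. The argument also proves Lefschetz duality for all separated exact log smooth morphisms, whatever the log structure of the base.
\end{abstract}
\maketitle

\section{Introduction}

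The foundations of Kummer \'etale cohomology are due to Fujiwara, Kato, and Nakayama \cite{Nak1}, \cite{Ill}, \cite{Nak2}. Their work contains several cases of Poincar\'e duality, such as \cite[Theorem 7.5]{Nak1} and \cite[Theorem 14.2]{Nak2}. Duality over an arbitrary log base, together with the rest of the six-functor formalism, was proved recently by Park \cite[Theorem 1.1]{Par}.

The purpose of this paper is to give a simpler proof of Park's theorem. We obtain it in the following form, whose last item is stronger than the original.

\begin{thm}
\label{main}
Fix a noetherian scheme $B$ of finite dimension, an integer $N$ invertible on $B$, and a commutative ring $\Lambda$ with $N\Lambda=0$. For $S$ in the category $\lSch_B$ of finite type fs log schemes over $B$, write $\rD(S):=\rD_\ket(S,\Lambda)$ for the unbounded derived $\infty$-category. Let $f\colon X\to S$ be a morphism in $\lSch_B$, and let $j\colon X-\partial_SX\to X$ be the inclusion of the open locus where $f$ is vertical.
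\begin{enumerate}
\item[\textup{(1)}] The functor $f^*$ has a right adjoint $f_*$. It has a left adjoint $f_\sharp$ when $f$ is exact and log smooth.
\item[\textup{(2)}] Pullback along $S\times\A^1\to S$ is fully faithful.
\item[\textup{(3)}] If $f$ is exact and log smooth, then $f^*\xrightarrow{\simeq}j_*j^*f^*$.
\item[\textup{(4)}] If $f$ is a virtual isomorphism, meaning that it identifies the underlying schemes and the sheaves $\ol{\cM}^\gp$, then $f^*$ is an equivalence.
\item[\textup{(5)}] For a strict closed immersion $i$ with complementary open immersion $u$, the functor $i_*$ is fully faithful and $(i^*,u^*)$ is conservative.
\item[\textup{(6)}] The assignment $S\mapsto\rD(S)$ extends to a functor $(-)_!\colon(\lSch_B)_{\mathrm{sep}}\to\Cat_\infty$ on separated morphisms, given by $(-)_*$ on proper morphisms and by $(-)_\sharp$ on open immersions. Each $f_!$ has a right adjoint $f^!$.
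\item[\textup{(7)}] If $f$ is separated, then $f_!\cF\otimes\cG\simeq f_!(\cF\otimes f^*\cG)$ naturally in $\cF\in\rD(X)$ and $\cG\in\rD(S)$.
\item[\textup{(8)}] For a cartesian square
\begin{equation}
\label{square}
\begin{tikzcd}
X'\ar[d,"f'"']\ar[r,"g'"]&X\ar[d,"f"]\\
S'\ar[r,"g"]&S
\end{tikzcd}
\end{equation}
in $\lSch_B$, we have $g^*f_*\xrightarrow{\simeq}f'_*g'^*$ in each of the following cases:
\textup{(i)} $f$ is proper, and one of $f$ and $g$ is exact;
\textup{(ii)} $g$ is exact and log smooth.
\item[\textup{(9)}] If $f$ is separated, vertical, exact, and log smooth of pure relative dimension $d$, then $f^!\simeq f^*(d)[2d]$.
\item[\textup{(10)}] If $f$ is separated, exact, and log smooth of pure relative dimension $d$, then $f^!\simeq j_\sharp j^*f^*(d)[2d]$.
\end{enumerate}
\end{thm}

The proof is assembled in \S\ref{proof}. The statements relate to earlier work as follows.
\begin{itemize}
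\item (1)--(9) are the items with the same numbers in \cite[Theorem 1.1]{Par}.
\item (10) is proved in \cite{Par} for $S$ with trivial log structure, in which case $f$ is automatically exact. The general formula is stated as an expectation, for motives, in \cite[\S1.3]{ParM}.
\item (5), (8)(i), and the construction of $f_!$ on homotopy categories go back to Nakayama \cite{Nak1}. His proper base change theorem is one of our inputs.
\item For bounded below complexes, (8)(ii) is due to Kato and Nakayama \cite[Theorem 12.7]{Nak2}. It is an input in \cite{Par} and a corollary here.
\end{itemize}

Park first proves a rigidity theorem identifying $\rD(S)$ with a category of log motives. This requires the full log \'etale topology, log v-descent, and log smooth base change. He then imports duality from his motivic six-functor formalism \cite{ParM}. We use none of these, and we do not reprove the rigidity theorem. The cohomological results on log schemes that we assume are proper base change and invariance under log blow-ups, both recalled in \S\ref{unbounded}.

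Our proof rests on one observation. A section $x$ of $\cM_X^\gp$ cuts $X$ into two pieces $X\{x\le0\}$ and $X\{x\ge0\}$, which form an open cover of a log blow-up. The projection $e\colon X\{x\le0\}\to X$ is an isomorphism over an open subset $U$, and outside $U$ its fibers have no compactly supported cohomology, like a half-open interval. Hence $e_!\Lambda$ is the extension by zero of $\Lambda_U$. We use this twice.
\begin{itemize}
\item Cutting $S\times\A_\N$ produces a nodal curve over $S$, and proves duality for it. After log blow-ups and extraction of roots, a vertical log smooth morphism is locally a tower of nodal curves. This gives (9).
\item Cutting a non-vertical $X$ near its relative boundary produces a piece vertical over $S$ and a collar vertical over $S\times\A_\N$. Applying (9) to both gives (3) and (10), and then (1) and (8)(ii) are formal.
\end{itemize}

Several ideas are borrowed. Proving duality by fibering in curves is the method of \cite[XVIII]{SGA4}. Treating the node first and simplifying toric morphisms by log blow-ups is close to Park's motivic arguments in \cite[\S8]{ParT} and \cite{ParM}, which we regard as the nearest earlier work. Detecting a cone with finite support by a direct image is a device of Deligne \cite{Del}. The collar is suggested by the theorem of Nakayama and Ogus \cite{NO} that the Betti realization of an exact log smooth morphism is a submersion whose fibers are manifolds with boundary. The reductions in \S\ref{unbounded} are standard, and similar ones appear in \cite[\S1.1]{CD} and \cite[\S\S2, 6]{Par}.

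\subsection*{Organization of the paper}
In \S\S\ref{unbounded}--\ref{traces}, we set up the functors and the formal properties of trace maps. In \S\ref{cutting}, we study $\A_\N$ and the cut. In \S\ref{models}, we describe exact log smooth morphisms by cones. We prove Poincar\'e duality over toroidal bases in \S\ref{toroidal} and over all bases in \S\ref{general}. The non-vertical case is treated in \S\ref{lefschetz}.

\subsection*{Convention}
We follow \cite{Ogu} for log geometry and write monoids additively. Log schemes belong to $\lSch_B$, and fiber products are taken in fs log schemes. The one exception is a \emph{geometric point} of $S$, which is a strict morphism from the spectrum of an algebraically closed field. After base change to such a point, we take that field as the new $B$. We write $\epsilon\colon S\to\ul S$ for the proper morphism forgetting the log structure, $\A_P:=\Spec(P\to\Z[P])$, and $\tw d:=(d)[2d]$. Functors are derived. The relative dimension of a log smooth morphism is the rank of $\Omega^1$. For exact morphisms it is also the dimension of the fibers; see Lemma \ref{model}.

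\section{From sheaves to unbounded complexes}
\label{unbounded}

Let $S\to\A_P$ be a chart with $P$ sharp of rank $r$. The \emph{$m$-th root cover} $S^{(m)}\to S$ is the pullback of the endomorphism of $\A_P$ induced by multiplication by $m$. It is finite, exact, and surjective, so all its base changes are surjective \cite[2.2.2]{Nak1}. Put $S_m:=S^{(m)}[1/m]$. We use the following known facts.

\begin{enumerate}
\item[(A)] \emph{The site} \cite[\S\S1--4]{Ill}. The morphism $S_m\to S[1/m]$ is finite Kummer \'etale of degree $m^r$. Every object of $S_\ket$ is covered by objects that are strict \'etale over some $S_m$. Pullbacks to geometric points are jointly conservative. Sheaves on a geometric point $s$ of characteristic $p$ are discrete modules over $I_s:=\Hom(\ol{\cM}_s^\gp,\prod_{\ell\ne p}\Z_\ell(1))$.
\item[(B)] \emph{Proper base change} \cite[Theorem 5.1]{Nak1}. In a cartesian square \eqref{square} of noetherian fs log schemes with $f$ proper and with $f$ or $g$ exact, $g^*f_*\cF\xrightarrow{\simeq}f'_*g'^*\cF$ for every torsion sheaf $\cF$.
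\item[(C)] \emph{Log blow-ups} (Fujiwara--Kato, \cite[Theorem 6.2]{Ill}). If $\pi$ is a log blow-up, then $\Lambda\xrightarrow{\simeq}\pi_*\Lambda$.
\item[(D)] \emph{Exactification} \cite{FK}, \cite[Theorem III.2.6.7]{Ogu}. If $S$ has a chart, then any morphism $X\to S$ in $\lSch_B$ becomes exact after base change along some log blow-up of $S$.
\item[(E)] \emph{Gabber's bound} \cite[XVIII-A, Corollary 1.4]{ILO}. Direct image along a morphism of schemes of finite type over $B$ has finite cohomological dimension on \'etale sheaves of $\Lambda$-modules.
\end{enumerate}

\begin{lem}
\label{detect}
Suppose that $S$ has a sharp chart, and let $\cF\in\rD(S)$. If $\cH^n(\epsilon_*(\cF|_{S_m}))=0$ for all $m$, then $\cH^n(\cF)=0$.
\end{lem}
\begin{proof}
The sheaf $\cH^n(\cF)$ is associated with $U\mapsto H^n(U,\cF)$. By (A), it suffices to kill locally the classes on those $U$ that are strict \'etale over some $S_m$. By hypothesis, a strict \'etale cover does so.
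\end{proof}

\begin{prop}
\label{colim}
For every $f\colon X\to S$ in $\lSch_B$, the functor $f_*$ preserves colimits.
\end{prop}
\begin{proof}
We may assume that $S$ has a sharp chart. Let $r$ bound the ranks of the stalks of $\ol{\cM}_X^\gp$, and let $c$ be the bound (E) for $\ul f$. Put $Y:=X\times_SS_m$. By (A) and (B), $\epsilon_*\colon\rD(Y)\to\rD(\ul Y)$ has cohomological dimension at most $r$. The schemes $\ul Y$ and $\ul{S_m}$ are finite over $\ul X[1/m]$ and $\ul S[1/m]$, and finite direct images of \'etale sheaves are exact and conservative. So direct image along $\ul Y\to\ul{S_m}$ has cohomological dimension at most $c$. Lemma \ref{detect} now gives $R^nf_*=0$ for $n>r+c$.

It follows that every complex is quasi-isomorphic to a complex of $f_*$-acyclic sheaves, and that any such complex computes $f_*$ \cite[Tag 07K7]{Stacks}. The topoi are coherent, so each $R^nf_*$ commutes with direct sums \cite[VI, 5.1]{SGA4}. Hence $f_*$ preserves direct sums, and therefore all colimits.
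\end{proof}

\begin{prop}
\label{proper}
Let $f\colon X\to S$ be proper.
\begin{enumerate}
\item[\textup{(1)}] In \eqref{square}, assume that $f$ or $g$ is exact, allowing $g$ to be a geometric point. Then $g^*f_*\xrightarrow{\simeq}f'_*g'^*$ on $\rD(X)$.
\item[\textup{(2)}] We have $f_*\cF\otimes\cG\xrightarrow{\simeq}f_*(\cF\otimes f^*\cG)$ for all $\cF$ and $\cG$.
\item[\textup{(3)}] If $f$ is a virtual isomorphism, then $f^*$ is an equivalence.
\item[\textup{(4)}] If $f$ is a strict closed immersion with open complement $u$, then $f_*$ is fully faithful and $(f^*,u^*)$ is conservative.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Both sides preserve colimits, and shifts of sheaves generate $\rD(X)$ under colimits. Apply (B).

(2) By (1), we may take $S$ to be a geometric point. Both sides preserve colimits in $\cG$, so we may take $\cG$ to be the free sheaf on an object of $S_\ket$. It is then locally free of finite rank, and the claim is clear.

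(3) By (1), the unit and counit can be tested on geometric points. There $f$ induces an isomorphism of the groups in (A).

(4) Base change along $f$ itself gives $f^*f_*\simeq\id$. Every geometric point factors through $f$ or $u$.
\end{proof}

As usual, (4) gives fiber sequences $u_\sharp u^*\to\id\to i_*i^*$ and $i_*i^!\to\id\to u_*u^*$ for a strict closed immersion $i$ with complement $u\colon U\to X$. It also shows that nilpotents do not affect $\rD(X)$. We call $\cF\in\rD(X)$ a \emph{$*$-extension from $U$} if it lies in the essential image of $u_*$, and a \emph{$!$-extension from $U$} if it lies in that of $u_\sharp$. These conditions say that $i^!\cF=0$ and $i^*\cF=0$ respectively, and they are local on $X$.

\section{Exceptional direct images}
\label{shriek}

By Nagata's theorem, a separated morphism $X\to S$ factors as
\begin{equation}
\label{factor}
X\to\ul X\times_{\ul S}S\to Y\to S,
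\end{equation}
where the three arrows are proper, an open immersion, and strict proper. They are all exact if $X\to S$ is.

To make $f_!$ functorial, we use the gluing theorem of Liu and Zheng \cite[Theorem 0.1]{LZ1}. Call a class $E$ of morphisms \emph{admissible} if it contains the identities, is stable under pullback, and satisfies $pq\in E\Leftrightarrow q\in E$ whenever $p\in E$. Let $\delta(E_1,\dots,E_k)$ be the simplicial set whose $n$-simplices are the diagrams $[n]^k\to\lSch_B$ with cartesian squares and with edges of direction $i$ in $E_i$. The theorem says the following. If $E_0,\dots,E_k$ are admissible, $E_1,E_2\subset E_0$, and $E_0=E_1\circ E_2$, then the partial diagonal $\delta(E_1,E_2,E_3,\dots)\to\delta(E_0,E_3,\dots)$ is a categorical equivalence.

\begin{prop}
\label{exceptional}
Theorem \textup{\ref{main}(6)} and \textup{(7)} hold. If $f$ is separated and $f$ or $g$ is exact in \eqref{square}, then $g^*f_!\simeq f'_!g'^*$.
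\end{prop}
\begin{proof}
The classes $\mathrm{Sep}$, $\mathrm{Pr}$, $\mathrm{Op}$ of separated morphisms, proper morphisms, and open immersions are admissible. So are the subclasses $\mathrm{sSep}$ and $\mathrm{sPr}$ of strict morphisms. In the commutative square
\[
\begin{tikzcd}
\delta(\mathrm{sPr},\mathrm{Op},\mathrm{Pr})\ar[r]\ar[d]&\delta(\mathrm{sSep},\mathrm{Pr})\ar[d]\\
\delta(\mathrm{Pr},\mathrm{Op})\ar[r]&\delta(\mathrm{Sep}),
\end{tikzcd}
\]
the top and right arrows are categorical equivalences by \eqref{factor}, and so is the left one because $\mathrm{Pr}=\mathrm{sPr}\circ\mathrm{Pr}$. Hence the bottom arrow is one too. (This argument is modeled on \cite[Corollary 0.4]{LZ1}.) Note that $\delta(\mathrm{Sep})$ is the nerve of $(\lSch_B)_{\mathrm{sep}}$.

For a cartesian square formed by a proper $p$ and an open immersion $u$, we have $u^*p_*\simeq p'_*u'^*$. We also have $u_\sharp p'_*\xrightarrow{\simeq}p_*u'_\sharp$, since both sides vanish on the complement of $u$ by Proposition \ref{proper}(1). These are the conditions for taking partial adjoints \cite[Proposition 2.2.4]{LZ2}. Starting from $(-)^*$, we pass to right adjoints in the proper direction and then to left adjoints in the open direction. This yields a functor $\delta(\mathrm{Pr},\mathrm{Op})\to\Cat_\infty$, and hence $(-)_!$.

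Colimit preservation, the projection formula, and base change hold for each arrow of \eqref{factor} by Propositions \ref{colim} and \ref{proper}, the case of open immersions being formal. So they hold for $f_!$. In particular, $f^!$ exists.
\end{proof}

All the exchange maps for $p_*$ and $u_\sharp$ above are mates of the constraints of the monoidal functor $(-)^*$. Thus, as for schemes \cite[XVII, \S5.2]{SGA4}, the base change and projection isomorphisms for $f_!$ are compatible with composition and with each other.

If $\pi$ is proper and $\Lambda\xrightarrow{\simeq}\pi_*\Lambda$, for instance if $\pi$ is a log blow-up, then the projection formula and adjunction give
\begin{equation}
\label{acyclic}
\id\xrightarrow{\simeq}\pi_*\pi^*,\qquad\pi_*\pi^!\xrightarrow{\simeq}\id.
\end{equation}

\section{Traces and duality for strict morphisms}
\label{traces}

A \emph{trace} of degree $d$ for a separated morphism $f\colon X\to S$ is a map $\tau\colon f_!\Lambda\tw d\to\Lambda$ in the homotopy category, or equivalently a class in $H^0(X,f^!\Lambda\tw{-d})$. Let
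\[
\alpha_\tau(\cG)\colon f^*\cG\tw d\to f^!\cG
\]
be adjoint to $\tau\otimes\cG$. We call $\tau$ \emph{perfect} if $\alpha_\tau(\cG)$ is an isomorphism for all $\cG\in\rD(S)$.

Traces can be composed. If $\nu$ is a trace for $h\colon Y\to X$, then the composite trace for $fh$ satisfies
\begin{equation}
\label{compose}
\alpha_{\tau\nu}(\cG)=h^!\alpha_\tau(\cG)\circ\alpha_\nu(f^*\cG\tw d).
\end{equation}
So composites of perfect traces are perfect. If $f$ is exact, then $\tau$ has a base change $\tau'$ along any $g\colon S'\to S$.

\begin{lem}
\label{formal}
In \eqref{square}, let $f$ be separated and exact with a trace $\tau$ of degree $d$.
\begin{enumerate}
\item[\textup{(1)}] The map $\alpha_\tau(g_*\cG)$ is the composite
\[
f^*g_*\cG\tw d\to g'_*f'^*\cG\tw d\xrightarrow{g'_*\alpha_{\tau'}}g'_*f'^!\cG\simeq f^!g_*\cG.
\]
In particular, $\alpha_\tau(g_*\cG)\simeq g'_*\alpha_{\tau'}(\cG)$ if $g$ is proper.
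\item[\textup{(2)}] If $g$ is separated and Kummer \'etale, then $g'^*f^!\simeq f'^!g^*$ and $g'^*\alpha_\tau(\cG)\simeq\alpha_{\tau'}(g^*\cG)$. Moreover, $g^!\simeq g^*$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both maps are adjoint to $g^*f_!\Lambda\tw d\otimes g^*g_*\cG\to\cG$, the tensor product of $g^*\tau$ with the counit. For proper $g$, the first arrow is invertible by Proposition \ref{proper}(1).

(2) The canonical map $g'^*f^!\to f'^!g^*$ carries $g'^*\alpha_\tau(\cG)$ to $\alpha_{\tau'}(g^*\cG)$, as both are adjoint to $g^*(\tau\otimes\cG)$. It is invertible if $g_\sharp f'_!\to f_!g'_\sharp$ is. On an object $g'^*\cF$, the latter is the projection isomorphism $f_!\cF\otimes g_\sharp\Lambda\simeq f_!(\cF\otimes f^*g_\sharp\Lambda)$. This suffices: the diagonal of $g'$ is an open and closed immersion, so any $\cE\in\rD(X')$ is a retract of $g'^*g'_\sharp\cE$.

The isomorphism just proved does not involve $\tau$. Apply it with $f=g$, and let $\Delta$ be the diagonal and $p_1,p_2$ the projections. We get $g^!\simeq\Delta^*p_1^*g^!\simeq\Delta^!p_2^!g^*\simeq g^*$.
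\end{proof}

If $f$ is separated, strict, and smooth of pure relative dimension $d$, its \emph{standard trace} is the base change along $\epsilon$ of the trace of $\ul f$ \cite[XVIII, 2.9]{SGA4}. Standard traces are compatible with composition and base change.

\begin{prop}
\label{strict}
The standard trace is perfect.
\end{prop}
\begin{proof}
Suppose first that $S$ has trivial log structure. For bounded below $\cG$, this is classical Poincar\'e duality \cite[XVIII, 3.2.5]{SGA4}. For general $\cG$, it suffices to test $\alpha_\tau(\cG)$ with the functors $(fa)_*a^*$, where $a$ is separated and \'etale. We obtain a map
\[
(fa)_*(fa)^*\cG\tw d\to\ul{\Hom}((fa)_!\Lambda,\cG),
\]
and we need only see that both sides preserve colimits. For the source, use Proposition \ref{colim}. The complex $(fa)_!\Z/N$ is constructible of finite Tor-dimension \cite[XVII, 5.2.10, 5.3.6]{SGA4}. So $(fa)_!\Lambda$ is a finite extension of objects $i_!\cE$ with $i$ an immersion and $\cE$ dualizable. Finally, $\ul{\Hom}(i_!\cE,-)\simeq i_*(\cE^\vee\otimes i^!(-))$ preserves colimits by Proposition \ref{colim} and localization.

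In general, we may assume by Lemma \ref{formal}(2) that $S$ has a sharp chart. It is also a chart for $X$. By both parts of Lemma \ref{formal}, $\epsilon_*(\alpha_\tau(\cG)|_{X_m})$ is the duality map of $\ul{X_m}\to\ul{S_m}$ at $\epsilon_*(\cG|_{S_m})$. This is an isomorphism, and we apply Lemma \ref{detect} to the cone of $\alpha_\tau(\cG)$.
\end{proof}

By \eqref{compose}, Lemma \ref{formal}(2), and Proposition \ref{strict}, perfectness of a trace for an exact morphism is Kummer \'etale local on $S$ and strict \'etale local on $X$.

\begin{cor}
\label{A1}
For $q\colon S\times\A^1\to S$, the functors $q^*$ and $q^!$ are fully faithful.
\end{cor}
\begin{proof}
The standard trace of $q$ is an isomorphism. Hence so is the counit $q_!q^!\to\id$, and $q^!\simeq q^*\tw1$.
\end{proof}

\section{The logarithmic line and the cut}
\label{cutting}

This section contains the two computations behind the theorem.

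\begin{prop}
\label{line}
Let $p\colon S\times\A_\N\to S$ be the projection, and let $\cG\in\rD(S)$. Then $p^*\cG$ is a $*$-extension, and $p^!\cG$ is a $!$-extension, from $S\times\G_m$.
\end{prop}
\begin{proof}
View $\A_\N$ as the complement of $0$ in $\square:=(\P^1,\infty)$. Let $\bar p\colon S\times\square\to S$ be the projection and $v\colon S\times\A^1\to S\times\square$ the inclusion, and put $q:=\bar pv$.

We first check that $\Lambda\simeq\bar p_*\Lambda$. By base change, we may take $S$ to be the spectrum of an algebraically closed field with trivial log structure. By (A), the stalk of $v_*\Lambda$ over $\infty$ is the cohomology of the wild inertia group, whose order is prime to $N$. Hence $v_*\Lambda\simeq\Lambda$ and $R\Gamma(\square,\Lambda)\simeq R\Gamma(\A^1,\Lambda)\simeq\Lambda$.

Now let $\cC$ be the cone of either $\bar p^*\cG\to v_*v^*\bar p^*\cG$ or $v_\sharp v^*\bar p^!\cG\to\bar p^!\cG$. Applying $\bar p_*$ to these maps gives $\bar p_*\bar p^*\cG\to q_*q^*\cG$ and $q_!q^!\cG\to\bar p_*\bar p^!\cG$. They are compatible with the units and counits, so they are isomorphisms by \eqref{acyclic} and Corollary \ref{A1}. Thus $\bar p_*\cC=0$. The complex $\epsilon_*\cC$ is supported on the section $\ul S\times\infty$ and has zero direct image on $\ul S$. Therefore $\epsilon_*\cC=0$, and this holds for every pair $(S,\cG)$.

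We may assume that $S$ has a sharp chart $P$. For the chart $P\oplus\N$, we have $(S\times\A_\N)_m\simeq S_m\times\A_\N$. The restriction of $\cC$ to this log scheme is the analogous cone for $(S_m,\cG|_{S_m})$. In the second case this uses $g^!\simeq g^*$ from Lemma \ref{formal}(2). Lemma \ref{detect} gives $\cC=0$.
\end{proof}

For sections $a,b$ of $\cM^\gp$, write $a\le b$ if $b-a\in\cM$. Let $X\{a\le b\}$ be the subfunctor of $X$, on fs log schemes, where this inequality holds.

\begin{const}
\label{cut}
Let $x=a-b$ with $a,b\in\Gamma(X,\cM_X)$. The \emph{cut of $X$ along $x$} is the log blow-up $\pi\colon\ol X\to X$ of the ideal $(a,b)$. It is the union of the open subschemes
\[
X^-:=X\{x\le0\},\qquad X^+:=X\{x\ge0\},
\]
and $X^-\cap X^+$ is the open subset of $X^+$ where $x$ is a unit. Let $e\colon X^-\to X$ be the projection. Let $u\colon U\to X$ be the open set of points at which $-x$ lies in the stalk of $\cM_X$. Then $e$ is an isomorphism over $U$.
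\end{const}

\begin{prop}
\label{cutprop}
In Construction \textup{\ref{cut}}, the following hold.
\begin{enumerate}
\item[\textup{(1)}] We have $e_!e^*\simeq u_\sharp u^*$ and $e_*e^!\simeq u_*u^*$.
\item[\textup{(2)}] If $\pi^*\cF$ is a $*$-extension from $X^-$, then $\cF\simeq e_*e^*\cF$. If $\pi^!\cF$ is a $!$-extension from $X^-$, then $\cF\simeq e_!e^!\cF$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (2) is immediate from \eqref{acyclic}. For (1), by the projection formula and adjunction, it suffices to show that $e_!\Lambda$ vanishes outside $U$. So let $X$ be a geometric point with chart $R=\ol{\cM}_X$, and assume $-x\notin R$.

Then $X^+=X\times_{\A_R}\A_{R'}$, where $R'$ is the saturation of $R+\N x$ in $R^\gp$. Since $R$ is sharp and saturated and $-x\notin R$, some real linear form is positive on $x$ and on $R-\{0\}$. So $R'$ is sharp, and each nonzero element of $R'$ has a multiple in the ideal generated by $x$ and $R-\{0\}$. It follows that the reduced complement $Z$ of $X^-$ in $\ol X$ is a single rational point with chart $R'$. As $R'^\gp=R^\gp$, the morphism $z\colon Z\to X$ is a virtual isomorphism. In the fiber sequence
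\[
e_!\Lambda\to\pi_*\Lambda\to z_*\Lambda,
\]
the second map is invertible by (C) and Proposition \ref{proper}(3). Hence $e_!\Lambda=0$.
\end{proof}

\section{Toric models}
\label{models}

For an fs monoid $Q$, put $\sigma_Q:=\Hom(Q,\R_{\ge0})$. The faces of this cone index the toric strata of $\A_Q$. A homomorphism $\theta\colon P\to Q$ induces a linear map $\rho\colon\sigma_Q\to\sigma_P$. Along the stratum of a face $\phi$, the morphism $\A_\theta\colon\A_Q\to\A_P$ is
\begin{itemize}
\item exact if and only if $\rho(\phi)$ is a face,
\item Kummer if and only if $\rho$ maps $\phi$ bijectively onto a face,
\item vertical if and only if $\phi\cap\ker\rho=0$.
\end{itemize}
Pushouts of fs monoids correspond to fiber products of cones, and the faces of a fiber product are fiber products of faces. So exactness is stable under base change, and the vertical locus commutes with base change.

We recall Kato's criterion \cite[Theorem 3.5]{Kat}. Suppose that $S$ has a sharp chart $P$. Then $X\to S$ is log smooth if and only if, strict \'etale locally, $X$ is strict \'etale over some $S\times_{\A_P}\A_Q$, where $\theta^\gp$ is injective and the torsion of its cokernel has invertible order. We call such a $\theta$ a \emph{model} if moreover $\A_\theta$ is exact. The next lemma is well known (cf.\ \cite[Theorem I.4.7.7]{Ogu}).

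\begin{lem}
\label{model}
Let $f\colon X\to S$ be exact and log smooth. Strict \'etale locally on $X$ and $S$, it has a model $\theta$, with $\A_\theta$ vertical if $f$ is. Every nonempty fiber of $f$ contains a point at which $f$ is Kummer, and has pure dimension equal to the rank of $\Omega^1_f$ if this rank is constant.
\end{lem}
\begin{proof}
Fix a geometric point $y$ of $X$ over $s$. Apply Kato's criterion with $P=\ol{\cM}_{S,s}$, and localize $Q$ so that $y$ maps to the closed stratum of $\A_Q$. If $f$ is vertical at $y$, then $\sigma_Q\cap\ker\rho=0$, so $\A_\theta$ is vertical.

The fiber of $S\times_{\A_P}\A_Q$ over $s$ is the union of the strata of those faces $\phi$ whose image meets the interior of $\sigma_P$. The closure of each of these strata contains the image of $y$, so each meets the open image of $X$. Since $f$ is exact, all these faces map onto $\sigma_P$.

Let $\phi_1,\dots,\phi_n$ be those among them that map bijectively, and let $s_i\colon\sigma_P\to\phi_i$ be the linear inverses. For $w$ in the interior of $\sigma_P$, the vertices of the polyhedron $\rho^{-1}(w)\subset\sigma_Q$ are the points $s_i(w)$. This polyhedron contains no line, so each of its faces contains a vertex. Hence the strata of the $\phi_i$ are dense in the fiber. They have dimension $\dim\sigma_Q-\dim\sigma_P$, and $f$ is Kummer along them. This proves the last assertion.

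Any $q\in Q$ attains its minimum on such a polyhedron at a vertex. By continuity,
\[
q(v)\ge\min_i q(s_i\rho(v))\qquad\text{for all }v\in\sigma_Q.
\]
So the image of the face $\sigma_Q\cap q^\perp$ is the union of the faces $\{q\circ s_i=0\}$ of $\sigma_P$. Being convex, it is a face. Every face of $\sigma_Q$ has this form, so $\A_\theta$ is exact.
\end{proof}

\section{Poincar\'e duality over toroidal bases}
\label{toroidal}

Call $S$ \emph{toroidal} if, strict \'etale locally, it is strict \'etale over $W\times\A_P$ for some scheme $W$ with trivial log structure and some fs monoid $P$. We may take $P$ sharp by absorbing its units into $W$. Root covers formed with such a chart are toroidal. By Kato's criterion, so is anything log smooth over $S$. Let $S^\circ\subset S$ be the locus of trivial log structure.

\begin{lem}
\label{purity}
If $S$ is toroidal, then $\Lambda$ is a $*$-extension from $S^\circ$.
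\end{lem}
\begin{proof}
We may assume $S=W\times\A_P$. By projective toric resolution \cite[Theorem 11.1.9]{CLS}, some log blow-up of $S$ is covered by open subschemes $W\times\G_m^a\times\A_\N^b$. For these, apply Proposition \ref{line} to one factor at a time. Then push forward using (C).
\end{proof}

\begin{const}
Let $S$ be toroidal, and let $f\colon X\to S$ be separated, vertical, and log smooth of pure relative dimension $d$. By verticality, $f$ restricts over $S^\circ$ to a smooth morphism of schemes. By Lemma \ref{purity}, the standard trace of this restriction extends uniquely to a trace $\tau_f$ for $f$.

Uniqueness has the following consequences. The traces $\tau_f$ are compatible with composition. For exact $f$, they are compatible with base change along any morphism of toroidal log schemes. For strict $f$, the trace $\tau_f$ is the standard one. For a log blow-up $\pi$, the trace $\tau_\pi$ is the inverse of $\Lambda\to\pi_*\Lambda$.
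\end{const}

We write $\alpha_f:=\alpha_{\tau_f}$.

\begin{lem}
\label{descent}
Let $f$ be as above and exact. Then $\tau_f$ is perfect in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] The trace $\tau_{f\pi}$ is perfect for some log blow-up $\pi$ of $X$.
\item[\textup{(2)}] The base change of $\tau_f$ along some log blow-up $g$ of $S$ is perfect.
\item[\textup{(3)}] The base change of $\tau_f$ along some root cover $g$ of $S$, formed with a toroidal chart, is perfect.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The composite $\id\to\pi_*\pi^*\xrightarrow{\pi_*\alpha_\pi}\pi_*\pi^!\to\id$ is the identity, so $\pi_*\alpha_\pi$ is invertible by \eqref{acyclic}. Applying $\pi_*$ to \eqref{compose} shows that $\alpha_f\simeq\pi_*\pi^!\alpha_f$ is invertible.

In (2) and (3), the objects $\cG$ for which $\alpha_f(\cG)$ is invertible include the image of $g_*$, by Lemma \ref{formal}(1). They are closed under extensions and retracts. In (2), we have $\cG\simeq g_*g^*\cG$, and we are done.

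In (3), we may assume that $g$ is the $\ell$-th root cover for a prime $\ell$. If $\ell$ divides $N$, then $g$ is a Kummer \'etale cover, and perfectness is local. Otherwise $\ell$ is a unit in $\Lambda$. Over $S[1/\ell]$, the cover $g$ is finite Kummer \'etale of degree a power of $\ell$, so $\Lambda\to g_*\Lambda$ is split injective there. Over a geometric point of characteristic $\ell$, the reduced fiber of $g$ is a single geometric point, and $g$ induces an isomorphism of the groups in (A). So $\Lambda\to g_*\Lambda$ is invertible on $V(\ell)$. By localization, every $\cG$ is an extension of two objects $\cG'$, one vanishing on $V(\ell)$ and one supported there. Each is a retract of $g_*g^*\cG'\simeq g_*\Lambda\otimes\cG'$.
\end{proof}

We now treat the node. Let $x$ denote the coordinate of $\A_\N$.

\begin{prop}
\label{node}
Let $S$ be toroidal and $t\in\Gamma(S,\cM_S)$. Then $\tau_f$ is perfect for
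\[
f\colon X:=(S\times\A_\N)\{x\le t\}\to S.
\]
\end{prop}
\begin{proof}
The morphism $f$ is the pullback of $\A_{\N^2}\to\A_\N$, so it is vertical, exact, and log smooth. Its underlying scheme is the curve $xy=t$, where $y$ corresponds to the section $t-x$. Let $\cC$ be the cone of $\alpha_f(\cG)$. Where $x$ or $y$ is a unit, $f$ is strict. So by Proposition \ref{strict}, $\cC$ is supported on $Z:=V(x,y)$.

Cut $S\times\A_\N$ along $x-t$. The piece $X^-$ is $X$, the open set $U$ is $S\times\G_m$, and $f=pe$. The coordinate $x-t$ identifies $X^+$ with $S\times\A_\N$ and $X^+\cap X^-$ with $S\times\G_m$. By Proposition \ref{line}, $\pi^*p^*\cG$ is a $*$-extension from $X^-$. Propositions \ref{cutprop} and \ref{line} now give
\[
e_*f^*\cG\simeq p^*\cG\simeq u_*u^*p^*\cG,\qquad
e_*f^!\cG\simeq u_*u^*p^!\cG.
\]
Hence $e_*\cC$ is a $*$-extension from $U$. It vanishes on $U$ because $e(Z)$ misses $U$. Therefore $e_*\cC=0$.

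Finally, $e|_Z$ is a virtual isomorphism onto the strict closed subscheme $V(t)\times0$ of $S\times\A_\N$. By Proposition \ref{proper}(3) and (4), $e_*$ is conservative on objects supported on $Z$. Hence $\cC=0$.
\end{proof}

\begin{lem}
\label{curve}
Let $S$ be toroidal, and let $f\colon X\to S$ be separated, vertical, exact, and log smooth of relative dimension one. Suppose that $X$ represents the functor
\[
T\mapsto\{x\in\Gamma(T,\cM_T^\gp):a_i+n_ix\ge0\text{ for }i=1,\dots,r\}
\]
on fs log schemes over $S$, where $a_i\in\Gamma(S,\cM_S^\gp)$ and both signs occur among the integers $n_i$. Then $\tau_f$ is perfect.
\end{lem}
\begin{proof}
By Lemma \ref{descent}, we are free to localize on $S$ and to pass to root covers and log blow-ups of $S$. Locally, the $a_i$ come from a toroidal chart up to units, and units do not affect the inequalities. After a root cover, $a_i$ is divisible by $n_i$ whenever $n_i\ne0$. Since our log structures are saturated, the inequalities then take the forms $b_i\le x$, $x\le c_i$, and $0\le d_i$.

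After a log blow-up and a localization, any two of the sections $0,b_i,c_i,d_i$ are comparable on $S$. Let $b$ be the largest $b_i$ and $c$ the smallest $c_i$. Each of the conditions $0\le d_i$ and $0\le c-b$ either holds on $S$ or says that a section of $\cM_S$ is a unit. So together they define an open subscheme $S_0\subset S$. The morphism $f$ factors through $S_0$, and over $S_0$ it is given by $0\le x-b\le c-b$. Apply Proposition \ref{node}.
\end{proof}

\begin{thm}
\label{toroidalPD}
Let $S$ be toroidal, and let $f\colon X\to S$ be separated, vertical, exact, and log smooth of pure relative dimension $d$. Then $\tau_f$ is perfect.
\end{thm}
\begin{proof}
We use induction on $d$. If $d=0$, then $f$ is Kummer \'etale. Apply Lemma \ref{formal}(2) with $g=f$ and restrict to the diagonal, which is open. This gives $\alpha_f(\cG)\simeq\alpha_{\id}(f^*\cG)$, an isomorphism.

Let $d>0$. By Lemma \ref{model}, we may assume $X=S\times_{\A_P}\A_Q$ for a vertical model $P\to Q$. Choose a decomposition $Q^\gp=H\oplus\Z x$ with $P^\gp\subset H$, and put
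\[
R:=Q\cap H,\qquad Y:=S\times_{\A_P}\A_R.
\]
Verticality means that $Q+P^\gp=Q^\gp$. Hence $R+P^\gp=R^\gp=H$. So $Y\to S$ and $X\to Y$ are vertical and log smooth, of relative dimensions $d-1$ and $1$. Writing generators of $Q$ as $a_i+n_ix$ with $a_i\in H$ describes $X\to Y$ as in Lemma \ref{curve}, except that it need not be exact.

By (D), choose a log blow-up $Y_1\to Y$ such that $X\times_YY_1\to Y_1$ is exact. Then choose a log blow-up $S'\to S$ such that $Y':=Y_1\times_SS'\to S'$ is exact. Log blow-ups are vertical and log \'etale. So in
\[
X\times_YY'\to Y'\to S',
\]
the first trace is perfect by Lemma \ref{curve}, and the second by induction. Thus their composite is perfect. Since $X\times_YY'$ is a log blow-up of $X\times_SS'$, we conclude by Lemma \ref{descent}(1) and (2).
\end{proof}

\section{Poincar\'e duality over arbitrary bases}
\label{general}

Every log scheme embeds locally in a toroidal one, so only the gluing of traces remains.

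\begin{thm}
\label{PD}
Let $f\colon X\to S$ be separated, vertical, exact, and log smooth of pure relative dimension $d$. Then $f$ has a trace of degree $d$ that is perfect after every base change.
\end{thm}
\begin{proof}
Step 1. \emph{Local traces.}
Suppose we are given a vertical model $P\to Q$, a scheme $W$ over which
\[
F\colon W\times\A_Q\to T:=W\times\A_P
\]
is log smooth, a strict morphism $S\to T$, and a strict \'etale $S$-morphism $a\colon X\to S\times_{\A_P}\A_Q$. The base change of $\tau_F$, composed with the standard trace of $a$, is a trace for $f$. We call it a \emph{model trace}. Such data exist strict \'etale locally by Lemma \ref{model}, with $W=\ul S$. Model traces restrict to model traces under separated strict \'etale localization of $X$ and $S$.

A model trace is perfect after any base change $S'\to S$. Indeed, locally on $S'$, choose a chart $P\to P'$ of $S'\to S$. Then $S'\to T$ factors as
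\[
S'\xrightarrow{i}T':=\ul{S'}\times\A_{P'}\to T,
\]
where $i$ is a strict closed immersion and $T'$ is toroidal. The base change of $\tau_F$ to $T'$ is perfect by Theorem \ref{toroidalPD}. Its base change to $S'$ is perfect by Lemma \ref{formal}(1), since direct image along a strict closed immersion is conservative. Now use Proposition \ref{strict} for $a$.

Step 2. \emph{Uniqueness.}
Let $\tau_1$ and $\tau_2$ be model traces for $f$, arising from morphisms $F_k$ over $T_k$ for $k=1,2$. We show that they are equal, and we may assume that $X$ is connected. Each $\tau_k$ is perfect, so it is a basis of the $\Lambda$-module $H^0(X,f^!\Lambda\tw{-d})$. Thus $\tau_1=c\tau_2$ with $c\in\Lambda$.

By Lemma \ref{model}, $f$ is Kummer at some point $y$. Choose $m>0$ with $m\ol{\cM}_{X,y}\subset\ol{\cM}_{S,f(y)}$. The base change $F'_k$ of $F_k$ to $T_k^{(m)}$ is then strict at all points above the image of $y$. On the open locus $V_k$ where $F'_k$ is strict, $\tau_{F'_k}$ restricts to the standard trace. Put
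\[
S':=(S\times_{T_1}T_1^{(m)})\times_{T_2}T_2^{(m)},
\]
and let $V\subset X\times_SS'$ be the intersection of the preimages of $V_1$ and $V_2$. It is nonempty, since $X\times_SS'\to X$ is surjective. Both $\tau_k$ induce the standard trace of the strict morphism $V\to S'$, which is perfect. Hence $c=1$.

Step 3. \emph{Gluing.}
Cover $f$ strict \'etale locally by morphisms $f_k\colon X_k\to S_k$ of affine log schemes carrying model traces. Lemma \ref{formal}(2) and Proposition \ref{strict} identify $(f^!\Lambda)|_{X_k}$ with $f_k^!\Lambda$, in such a way that restriction of classes is restriction of traces. By Step 1, $f^!\Lambda\tw{-d}$ is therefore a sheaf in degree zero, and the model traces are local sections of it. By Step 2, applied to $X_k\times_XX_l\to S_k\times_SS_l$, they agree on overlaps. So they glue to a trace for $f$. It is perfect after every base change, because this can be checked locally.
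\end{proof}

\section{Verticalization and Lefschetz duality}
\label{lefschetz}

We reduce the non-vertical case to Theorem \ref{PD} by cutting off a collar.

\begin{thm}
\label{boundary}
Let $f\colon X\to S$ be exact and log smooth, and let $\cG\in\rD(S)$. Then $f^*\cG$ is a $*$-extension from $X-\partial_SX$. If $f$ is separated, then $f^!\cG$ is a $!$-extension from $X-\partial_SX$.
\end{thm}
\begin{proof}
Step 1. \emph{Choice of the cut.}
By Lemmas \ref{formal}(2) and \ref{model}, we may assume $X=S\times_{\A_P}\A_Q$ for a model $P\to Q$. Let $d$ be the relative dimension. Call an extremal ray of $\sigma_Q$ \emph{horizontal} if $\rho$ kills it. If there are no horizontal rays, then $f$ is vertical and there is nothing to prove.

Otherwise, take an element of $Q$ that is positive on $\sigma_Q-\{0\}$. Its image in the lattice $(Q^\gp/P^\gp)/\text{torsion}$ is a positive multiple of a primitive vector. Lift that vector to $Q^\gp$, and subtract a large multiple of an element of $P$ that is positive on $\sigma_P-\{0\}$. We obtain $x\in Q^\gp$ such that
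\begin{itemize}
\item $x$ is positive on the horizontal rays and negative on all other extremal rays,
\item $P^\gp\oplus\Z x\to Q^\gp$ is injective, and its cokernel has the same torsion as $Q^\gp/P^\gp$.
\end{itemize}
Cut $X$ along $x$. We have $x\le0$ on a face $\phi$ exactly when $\phi$ has no horizontal ray. So the open set $U$ of Construction \ref{cut} is $X-\partial_SX$, and $u=j$.

Step 2. \emph{The two pieces.}
Let $h\colon X^+\to S\times\A_\N$ be defined by $x$. We claim that $fe\colon X^-\to S$ and $h$ are vertical, exact, and log smooth, of relative dimensions $d$ and $d-1$. They are pulled back from the toric morphisms with cone maps
\[
\rho\colon\sigma_Q\cap\{x\le0\}\to\sigma_P,\qquad
(\rho,x)\colon\sigma_Q\cap\{x\ge0\}\to\sigma_P\times\R_{\ge0}.
\]
Log smoothness follows from Kato's criterion. Verticality holds because $x$ is positive on the nonzero points of $\sigma_Q\cap\ker\rho$.

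For exactness, note that the faces of the two source cones are among $\phi\cap\{x\le0\}$, $\phi\cap\{x=0\}$, and $\phi\cap\{x\ge0\}$, where $\phi$ is a face of $\sigma_Q$. If $\phi$ has no horizontal ray, these are $\phi$, $0$, and $0$. Suppose that $\phi$ has one. Any $w\in\rho(\phi)$ lifts to a nonnegative combination of non-horizontal rays of $\phi$, where $x\le0$. Adding a horizontal vector, we can give $x$ any prescribed value in $\R_{\ge0}$. So the first two faces map onto $\rho(\phi)$ under $\rho$. The last two map onto $\rho(\phi)\times0$ and $\rho(\phi)\times\R_{\ge0}$ under $(\rho,x)$. As $\rho(\phi)$ is a face, the claim follows.

Step 3. \emph{Conclusion.}
Theorem \ref{PD} gives $h^!\simeq h^*\tw{d-1}$. The functor $h^!$ preserves $*$-extensions by base change, and $h^*$ preserves $!$-extensions. So by Proposition \ref{line}, $h^*p^*\cG$ is a $*$-extension and $h^!p^!\cG$ is a $!$-extension from $h^{-1}(S\times\G_m)=X^+\cap X^-$. These objects are the restrictions of $\pi^*f^*\cG$ and $\pi^!f^!\cG$ to $X^+$. Hence the hypotheses of Proposition \ref{cutprop}(2) hold for $f^*\cG$ and $f^!\cG$ respectively. Using Theorem \ref{PD} for $fe$ and then Proposition \ref{cutprop}(1), we obtain
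\begin{align*}
f^*\cG&\simeq e_*(fe)^*\cG\simeq e_*e^!f^!\cG\tw{-d}\simeq j_*j^*f^!\cG\tw{-d},\\
f^!\cG&\simeq e_!(fe)^!\cG\simeq e_!e^*f^*\cG\tw d\simeq j_\sharp j^*f^*\cG\tw d.
\end{align*}
The right-hand sides are a $*$-extension and a $!$-extension, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

Item (2) is Corollary \ref{A1}. Items (4), (5), and (8)(i) are in Proposition \ref{proper}, and (6) and (7) are in Proposition \ref{exceptional}. Item (9) is Theorem \ref{PD}, and (3) is the first part of Theorem \ref{boundary}.

(10) By Theorem \ref{boundary}, and Theorem \ref{PD} for $fj$,
\[
f^!\simeq j_\sharp(fj)^!\simeq j_\sharp j^*f^*\tw d.
\]

(1) The right adjoint is the derived direct image. For the left adjoint, it suffices by presentability to show that $f^*$ preserves limits. This is Zariski local on $X$, so we may assume that $f$ is separated of pure relative dimension $d$. By (3) and (9), $f^*\simeq j_*(fj)^!\tw{-d}$, which is a composite of right adjoints.

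(8)(ii) The question is Zariski local on $S'$, so we may assume that $g$ is separated of pure relative dimension. Let $V\subset S'$ be the vertical locus of $g$. Then $f'^{-1}(V)$ is the vertical locus of $g'$. By (3), both $g^*f_*\cF$ and $f'_*g'^*\cF$ are $*$-extensions from $V$. So we may replace $S'$ by $V$ and assume that $g$ is vertical.

By Theorem \ref{PD}, $g$ has a perfect trace whose base change to $g'$ is also perfect. Apply Lemma \ref{formal}(1) with the roles of $f$ and $g$ exchanged. It identifies $g^*f_*\to f'_*g'^*$, up to twist and shift, with the isomorphism $g^!f_*\simeq f'_*g'^!$. \hfill\qedsymbol

\end{document}
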